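\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\bS}{\mathbf S}
\newcommand{\U}{\mathbf U}
\newcommand{\bJ}{\mathbf J}
\newcommand{\kk}{\mathbf k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\TW}{\mathsf{TW}}
\newcommand{\wX}{\widetilde X}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title{On the Chevalley-Eilenberg algebra of a closed embedding}
\author{Claude}
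\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent{\bf Abstract.}
Calaque, C\u ald\u araru and Tu attached a dg-Lie algebroid to a closed embedding $X\hookrightarrow Y$ of smooth varieties, and proved that its Chevalley-Eilenberg algebra resolves the formal neighborhood of $X$, order by order. We give a short proof based on a change of generators. Its only inputs are the exactness of adic completion and the exactness of the Koszul complex, and the statement about the formal neighborhood comes out for singular embeddings as well. We also give direct proofs of the companion results on the enveloping algebra, the jet algebra and the minimal $L_\infty$-model.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about recovering the formal neighborhood of a closed embedding $i:X\hookrightarrow Y$ from Lie theory. For a diagonal embedding this was done by Kapranov \cite{Ka}. The case of arbitrary smooth $X$ and $Y$ is due to Calaque, C\u ald\u araru and Tu \cite{CCT}, and to Yu \cite{Yu} for complex manifolds.

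Write $\cI$ for the ideal of $X$ and $N$ for the normal bundle, and put $\cO_X^{(k)}=\cO_Y/\cI^{k+1}$ and $\cO_X^{(\infty)}=\varprojlim\cO_X^{(k)}$. A \emph{smooth resolution} of $i$ is a dg-scheme $\wX=(Y,\cO_{\wX})$ whose structure sheaf
\[
\cO_{\wX}=\big(\bS_{\cO_Y}(V),Q\big)
\]
is a dg-$\cO_Y$-algebra resolving $\cO_Y/\cI$. Here $V=V^{-1}\oplus V^{-2}\oplus\cdots$ and each $V^{-n}$ is locally free of finite rank; in \cite{CCT} the sheaf $V$ is called $E[1]$. Such resolutions exist when $Y$ is quasi-projective \cite[Theorem 2.7.6]{CK}.

The relative vector fields $T_{\wX/Y}=\Der_{\cO_Y}(\cO_{\wX})$ form a dg-Lie algebroid. Its Chevalley-Eilenberg algebra is the completed de Rham algebra
\[
C^*(T_{\wX/Y})=\varprojlim\Omega^{(k)}_{\wX/Y},\qquad
\Omega^{(k)}_{\wX/Y}=\Omega^*_{\wX/Y}/F^{k+1},
\]
where $F^k$ is the ideal of $p$-forms with $p\geq k$. The main theorem of \cite{CCT}, Theorem 2.4 there, is the following.

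\begin{thm}\label{thm:main}
Let $\wX$ be a smooth resolution of a closed embedding $X\hookrightarrow Y$ of smooth varieties. There is a morphism of sheaves of dg-algebras $\phi:\Omega^*_{\wX/Y}\to\cO_Y$ which induces
\begin{enumerate}
\item[(a)] a quasi-isomorphism $C^*(T_{\wX/Y})\to\cO_X^{(\infty)}$;
\item[(b)] compatible quasi-isomorphisms $\phi^{(k)}:\Omega^{(k)}_{\wX/Y}\to\cO_X^{(k)}$ for all $k\geq0$.
\end{enumerate}
\end{thm}

\subsection{Earlier proofs (after Illusie, Bhatt and Calaque-C\u ald\u araru-Tu)}

In \cite{CCT} the map $\phi$ is defined by contraction with $Q$, and a computation shows that it is a cochain map. Part (b) is then proved by induction on $k$, by matching $F^k/F^{k+1}$ with $\cI^k/\cI^{k+1}$. This rests on the computation of the cotangent complex of $i$, on passing to its symmetric powers, and on the isomorphism $\bS^k(N^\vee)\cong\cI^k/\cI^{k+1}$. Part (a) is deduced from (b).

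In the language of derived de Rham cohomology the theorem goes back to Illusie \cite[VIII.2.2.8]{Il}. Bhatt \cite[Example 4.5]{Bh} outlines a proof which uses independence of the resolution and the K\"unneth formula to reduce to one equation. He also proves the analogue of (a) for any ideal in a noetherian $\mathbb Q$-algebra. There the graded pieces no longer match, and he passes through the Adams completion, using theorems of Carlsson and Quillen.

\subsection{A change of generators (this paper)}

\subsubsection*{Why does the de Rham algebra see the formal neighborhood?}

Let $D$ be the total differential of $\Omega^*_{\wX/Y}$. If we take $v$ and $Dv$ as generators, instead of $v$ and $dv$, the uncompleted de Rham algebra is visibly a resolution of $\cO_Y$. The augmentation is $\phi$, so no formula has to be checked. This resolution consists of finitely generated modules over its own degree zero part, which is noetherian, and completing along $F$ is an ordinary adic completion of these modules. Such completions are exact, and (a) follows. Smoothness plays no role here: we obtain (a) for every closed subscheme of a noetherian $\kk$-scheme that admits a resolution as above. This is the dg form of Bhatt's theorem for closed embeddings.

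\subsubsection*{Where does smoothness enter?}

It enters only in showing that $\Omega^{(k)}_{\wX/Y}$ has no cohomology in negative degrees, since its $H^0$ can be read off from $\phi$. We get this vanishing from one retraction onto $\cO_{\wX}$. We use neither the cotangent complex nor the structure of $\cI^k/\cI^{k+1}$, and no map between graded pieces has to be identified.

\subsubsection*{What about the other algebras attached to the embedding?}

We also prove Theorems 1.2 and 1.3 and Proposition 1.4 of \cite{CCT}, which read as follows. They are not needed for Theorem \ref{thm:main}.

\begin{thm}\label{thm:UJ}
In the setting of Theorem \ref{thm:main}, let $\U$ and $\bJ$ denote the universal enveloping algebra and the jet algebra. The natural morphisms of dg-algebras
\[
\U(T_{\wX/Y})\longrightarrow\mathcal Hom_{\cO_Y}(\cO_{\wX},\cO_{\wX})
\qquad\text{and}\qquad
\cO_{\wX\times_Y\wX}\longrightarrow\bJ(T_{\wX/Y})
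\]
are quasi-isomorphisms. The second is an isomorphism if $V$ has finite rank, or if jets are taken to be Grothendieck's principal parts, as in \cite[Example 2.3]{CCT}.
\end{thm}

\begin{prop}\label{prop:min}
For a closed embedding of smooth varieties, $N[-1]$ carries a minimal $L_\infty$-algebroid structure with Chevalley-Eilenberg algebra quasi-isomorphic to $\cO_X^{(\infty)}$.
\end{prop}

In \cite{CCT} the proposition relies on descent for Deligne groupoids. We obtain it by diagonalizing an average of local Euler vector fields.

\subsection{Plan of the paper}

Section \ref{sec:ce} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:UJ} proves Theorem \ref{thm:UJ}, and Section \ref{sec:min} proves Proposition \ref{prop:min}.

\subsection{Acknowledgement of sources}

The statements above belong to the authors cited; only the proofs are offered as new, and their ingredients are classical. The change of generators is the one that shows that a Weil algebra is acyclic \cite{Ca}; see \cite{AC} for Lie algebroids. The lifting argument in Subsection \ref{sub:trunc} is the usual one for free dg-algebras \cite{BG}. Degreewise adic completions, of the Hochschild complex, are used in a short proof of the related theorem of Feigin and Tsygan in \cite{CCMT}. That Theorem \ref{thm:UJ} should follow from a count of degrees is indicated in \cite{CCT}, and a related argument appears in \cite{Gr}. The module in Lemma \ref{lem:pbw} is modeled on the one for pre-Lie algebras \cite{OG}. The correspondence between Euler-like vector fields and tubular neighborhoods is due to Bursztyn, Lima and Meinrenken \cite{BLM}. Averaging local choices over simplices is a familiar device, see \cite{Ye}, and transporting the differential along the resulting splitting is the method of \cite{Ka,Yu}.

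\subsection{Notation}

The ground field $\kk$ has characteristic zero. Gradings are cohomological, symmetric algebras $\bS$ are graded-commutative, and inverse limits are taken degree by degree. Results of \cite{CCT} are numbered as in the arXiv version.

A morphism of complexes of sheaves is a quasi-isomorphism if it is one on sections over a basis of open sets. We therefore work over an affine open $\Spec R\subset Y$, and write $I$, $V$ and $A=(\bS_R(V),Q)$ for the sections of $\cI$, $V$ and $\cO_{\wX}$. Each $V^{-n}$ is then a finitely generated projective $R$-module.

\section{The Chevalley-Eilenberg algebra of a closed embedding}\label{sec:ce}

In this section we prove Theorem \ref{thm:main}. Let $\Omega=\bS_R(V\oplus dV)$ be the de Rham algebra of $A$ over $R$. We grade it by total degree, so that $|dv|=|v|+1$, and $\Omega^n$ denotes the part of total degree $n$. Its differential is $D=d+L_Q$, where $L_Q$ is the derivation with $L_Q(a)=Qa$ and $L_Q(da)=-dQa$ for $a\in A$. The ideal $F^1$ is generated by $dV$, and $F^k=(F^1)^k$. Note that $\Omega^n=0$ for $n>0$.

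\begin{lem}[Poincar\'e lemma]\label{lem:P}
If $M$ is a contractible complex of $R$-modules, then $\bS_R(M)$ is the direct sum of $R$ and a contractible complex.
\end{lem}

\begin{proof}
Extend a contracting homotopy of $M$ to a derivation of $\bS_R(M)$. Its commutator with the differential is a derivation equal to the identity on $M$, so it is multiplication by $n$ on $\bS^n_R(M)$.
\end{proof}

\subsection{The de Rham algebra is a resolution of $\cO_Y$}\label{sub:free}

For $v\in V$ we have $Dv=dv+Qv$, with $Qv\in A$. The substitution $dv\mapsto dv+Qv$ is an automorphism of the graded $A$-algebra $\Omega$, with inverse $dv\mapsto dv-Qv$. Hence, as a dg-algebra,
\[
\Omega=\bS_R(M),\qquad\text{where } M=V\oplus DV
\]
is a contractible complex. Let $\phi:\Omega\to R$ be the morphism of dg-$R$-algebras that kills $M$. It involves no choice, so it is defined globally on $Y$. By Lemma \ref{lem:P} the sequence
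\begin{equation}\label{eq:res}
\cdots\longrightarrow\Omega^{-2}\overset{D}{\longrightarrow}\Omega^{-1}\overset{D}{\longrightarrow}\Omega^0\overset{\phi}{\longrightarrow}R\longrightarrow0
\end{equation}
is exact. We have $\phi(dv)=-Qv$ for $v\in V^{-1}$, and $\phi$ vanishes in negative degrees, so it is the map used in \cite{CCT}. Since $H^0(A)=R/I$ we have $Q(V^{-1})=I$, and therefore
\begin{equation}\label{eq:filt}
\phi(F^k)=I^k\qquad\text{for all }k.
\end{equation}
Thus $\phi$ induces compatible maps $\phi^{(k)}:\Omega/F^{k+1}\to R/I^{k+1}$.

\subsection{Its completion is the formal neighborhood}\label{sub:compl}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The ring $P=\Omega^0=\bS_R(dV^{-1})$ is noetherian. Let $\fm\subset P$ be the ideal generated by $dV^{-1}$. As $D(P)\subset\Omega^1=0$, the sequence \eqref{eq:res} is $P$-linear.

All generators of $\Omega$ other than $dV^{-1}$ have negative degree, so a monomial of degree $-n$ contains at most $n$ of them. It follows that $\Omega^{-n}$ is a finitely generated $P$-module, and that
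\[
\fm^k\,\Omega^{-n}\subset F^k\cap\Omega^{-n}\subset\fm^{k-n}\,\Omega^{-n}\qquad(k\geq n).
\]
So the $\fm$-adic completion of $\Omega^{-n}$ is its completion along $F$. The $\fm$-adic completion of $R$ is $\varprojlim R/I^k$, because $\phi(\fm)=I$. Adic completion is exact on finitely generated modules over a noetherian ring \cite[Proposition 10.12]{AM}. Hence \eqref{eq:res} stays exact after completion, which is the assertion.
\end{proof}

\subsection{Its truncations are the infinitesimal neighborhoods}\label{sub:trunc}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By \eqref{eq:res} and \eqref{eq:filt}, $\phi^{(k)}$ is an isomorphism on $H^0$. It remains to see that $\Omega/F^{k+1}$ has no cohomology in negative degrees, and it suffices to prove this for $\gr_F\Omega=(\Omega,L_Q)$.

Since $X$ and $Y$ are smooth, we may shrink $\Spec R$ so that $I=(f_1,\dots,f_r)$ and the Koszul algebra $K=R[e_1,\dots,e_r]$, $\partial e_j=f_j$, resolves $R/I$. (Away from $X$ take $r=1$ and $f_1=1$.) Choose $a_j\in V^{-1}$ with $Qa_j=f_j$, and consider the morphism of dg-$R$-algebras
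\[
p:B=K\otimes_R\bS_R(M)\longrightarrow A,\qquad e_j\mapsto a_j,\quad v\mapsto v,\quad Dv\mapsto Qv.
\]
We write $\partial$ for the differential of $B$.

\begin{lem}\label{lem:ret}
The morphism of dg-$R$-algebras $p$ has a section $s$.
\end{lem}

\begin{proof}
The map $p$ is surjective. By Lemma \ref{lem:P} both sides have cohomology $R/I$, generated by $1$, so $\ker p$ is acyclic. Suppose that $s$ is defined on the subalgebra generated by $V^{-1},\dots,V^{-n+1}$, which contains $Q(V^{-n})$. For $v\in V^{-n}$ the element $s(Qv)-Dv$ is a cocycle in $\ker p$. As $V^{-n}$ is projective, it equals $\partial c(v)$ for a linear map $c:V^{-n}\to\ker p$. Put $s(v)=v+c(v)$. Then $ps(v)=v$ and $\partial s(v)=s(Qv)$.
\end{proof}

Differential forms are functorial. So $(\Omega,L_Q)$ is a retract of the algebra of forms of $B$ over $R$, equipped with the differential $L_\partial$. Writing $\delta$ for the de Rham differential of $B$, this dg-algebra is
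\[
K[\delta e_1,\dots,\delta e_r]\otimes_R\bS_R(M\oplus\delta M),\qquad L_\partial(\delta e_j)=-\delta f_j=0.
\]
The complex $M\oplus\delta M$ is contractible and the $\delta e_j$ have degree $0$. By Lemma \ref{lem:P} the cohomology is $(R/I)[\delta e_1,\dots,\delta e_r]$, which lies in degree $0$. Hence so does the cohomology of the retract $(\Omega,L_Q)$.
\end{proof}

\begin{rem}
The proofs of (a) and (b) are independent of each other. The first uses only that $R$ is a noetherian $\mathbb Q$-algebra, and the second works for every regular embedding.
\end{rem}

\begin{exa}[A complete intersection]
Take $A=K$ and put $y_j=de_j$. Then $\Omega$ is the Koszul complex of the elements $y_j+f_j$ of $P=R[y_1,\dots,y_r]$, and it resolves the graph of $-f$ in $Y\times\mathbb A^r$. The filtration $F$ is the $y$-adic one. Completing along $y=0$ completes the graph, which is a copy of $Y$, along $X$.
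\end{exa}

\section{The enveloping algebra and the jet algebra}\label{sec:UJ}

In this section we prove Theorem \ref{thm:UJ}. Let $A^e=A\otimes_RA$, regarded as an $A$-module through the first factor, and let $J$ be the kernel of the product $A^e\to A$. Write $(-)^\vee=\Hom_A(-,A)$. Then $L=J/J^2$ is the module of $1$-forms and $T=L^\vee=\Der_R(A)$.

\subsection{Differential operators and principal parts}

The differential operators of order at most $k$ form the subcomplex $\Diff^{\leq k}=(A^e/J^{k+1})^\vee$ of $\End_R(A)=(A^e)^\vee$. Let $\Diff$ be their union.

\begin{prop}\label{prop:diff}
The map $A^e\to\varprojlim A^e/J^{k+1}$ is an isomorphism, and the inclusion $\Diff\subset\End_R(A)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Change generators again, this time to $\bar v=1\otimes v-v\otimes1$. As graded modules,
\begin{equation}\label{eq:J}
A^e=A\otimes_R\bS_R(\bar V),\qquad J^{k+1}=A\otimes_RW,\quad\text{where } W=\bS_R^{\geq k+1}(\bar V).
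\end{equation}
So $J^{k+1}$ lies in degrees $\leq-k-1$, which gives the first claim.

By \eqref{eq:J}, $\End_R(A)/\Diff$ is the direct limit of the complexes $(J^{k+1})^\vee$. It is enough to show that a cocycle $\lambda\in(J^{k+1})^\vee$ of degree $n\leq k$ is a coboundary. We define a primitive $\mu$ on $W^{-m}$ by induction on $m\geq k+1$. For $w\in W^{-m}$ we must solve
\[
Q\mu(w)=\lambda(w)+(-1)^{n-1}\mu(\partial w),
\]
where $\partial$ is the differential of $A^e$. The right side is already defined, because $\partial w$ involves only generators of degree $>-m$. By the induction hypothesis it is a cocycle of $A$. Its degree is $n-m<0$, so it is a coboundary. As $W^{-m}$ is projective, the solution can be chosen linear in $w$.
\end{proof}

\subsection{Comparison with $\U$ and $\bJ$}

The algebra $\U=\U(T)$ is generated by $A$ and $T$. Its relations say that the products $aa'$ and $a\xi$ and the commutators $[\xi,a]=\xi(a)$ and $[\xi,\eta]$ take their given values, for $a,a'\in A$ and $\xi,\eta\in T$. It is filtered by the number of factors from $T$, and $\bJ=\U^\vee$. The two maps of Theorem \ref{thm:UJ} are the action of $\U$ on $A$ and its transpose $a\otimes a'\mapsto(u\mapsto\pm a\,u(a'))$.

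For $V$ of finite rank it is classical that $\U=\Diff$ and $\bJ=\varprojlim A^e/J^{k+1}$, so Proposition \ref{prop:diff} already gives the theorem. The next lemma covers infinite rank as well. In it and in the proof that follows, all objects are sheaves on an affine open as in Subsection \ref{sub:trunc}.

\begin{lem}\label{lem:pbw}
\begin{enumerate}
\item[(i)] The natural map $\bS_A(T)\to\gr\U$ is an isomorphism, and the filtration of $\U$ splits in graded left $A$-modules.
\item[(ii)] The natural maps $\bS_A^k(T)\to\bS_A^k(L)^\vee$ and $\bS_A^k(L)\to\bS_A^k(T)^\vee$ are homotopy equivalences. They are isomorphisms if $V$ has finite rank.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\nabla_\xi\eta$ be the derivation that agrees with $\xi\circ\eta$ on $V$. Evaluating on $V$ shows that $\nabla$ is a connection with
\[
[\nabla_\xi,\nabla_\eta]=\nabla_{[\xi,\eta]},\qquad\nabla_\xi\eta-(-1)^{|\xi||\eta|}\nabla_\eta\xi=[\xi,\eta].
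\]
Extend $\nabla_\xi$ to a derivation of $\bS_A(T)$. These identities say that $\xi\cdot x=\xi x+\nabla_\xi x$ makes $\bS_A(T)$ a graded $\U$-module. The map $u\mapsto u\cdot1$ is filtered and $A$-linear, and its associated graded is a left inverse of the surjection $\bS_A(T)\to\gr\U$. Both claims follow.

(ii) Up to the factor $k!$, the two maps are direct summands of
\[
(L^\vee)^{\otimes k}\to(L^{\otimes k})^\vee\qquad\text{and}\qquad L^{\otimes k}\to\big((L^\vee)^{\otimes k}\big)^\vee .
\]
These are natural in $L$, and are isomorphisms when $L$ is locally free of finite rank. They are therefore homotopy equivalences when $L$ is the sum of a free dg-module of finite rank and a contractible one, and also when $L$ is a retract of such a sum. By Lemma \ref{lem:ret}, our $L$ is a retract of the module of $1$-forms of $B$ tensored over $B$ with $A$. Up to a shift, this module is $\bigoplus_jA\,\delta e_j\oplus(A\otimes_R\delta M)$, which is such a sum.
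\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:UJ}]
By \eqref{eq:J} we have $J^k/J^{k+1}=\bS^k_A(L)$. By Lemma \ref{lem:pbw}(i), the maps $\U\to\Diff$ and $A^e\to\bJ$ induce on graded pieces the two maps of Lemma \ref{lem:pbw}(ii).

The filtrations of $\U$ and $\Diff$ are exhaustive and bounded below, so $\U\to\Diff$ is a quasi-isomorphism. Proposition \ref{prop:diff} then gives the first assertion. The filtrations of $A^e$ and $\bJ$ are complete and split as filtrations of graded sheaves. So $A^e\to\bJ$ is a quasi-isomorphism on sections over every open subset, and an isomorphism if $V$ has finite rank. The statement about principal parts is the first claim of Proposition \ref{prop:diff}.
\end{proof}

\begin{rem}
The interpretation by (co)monads in \cite{CCT} is now formal. The functor $i^*i_*$ is $A\otimes_R-=A^e\otimes_A-$. Since $A$ is perfect over $R$, the left adjoint $i_\dagger$ of $i^*$ is $\Hom_R(A,R)\otimes^{\mathbb L}_A-$. Hence $i^*i_\dagger$ has kernel $A\otimes_R\Hom_R(A,R)\simeq\End_R(A)$, and its product is composition.
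\end{rem}

\section{The minimal model}\label{sec:min}

In this section we prove Proposition \ref{prop:min}. No resolution $\wX$ is needed.

\subsection{Recollection on Thom-Whitney resolutions}

Fix a finite affine open cover $(U_a)$ of $X$. Let $\Omega_{\Delta^n}$ be the dg-algebra of polynomial forms on the $n$-simplex, with coordinates $t_0+\dots+t_n=1$. For a sheaf $\mathcal F$ on $X$, a section of $\TW(\mathcal F)$ over $U$ is a family
\[
x_\sigma\in\mathcal F(U\cap U_\sigma)\otimes_\kk\Omega_{\Delta^n},\qquad
\sigma=(a_0,\dots,a_n),\quad U_\sigma=U_{a_0}\cap\dots\cap U_{a_n},
\]
such that $x_\sigma$ restricts on the face $t_j=0$ to the member of the family obtained by omitting $a_j$. The differential $d_\TW$ is that of $\Omega_{\Delta^n}$.

We use one standard fact: integration over simplices is a quasi-isomorphism from $\TW(\mathcal F)(U)$ to the \v Cech complex of $\mathcal F$ for the cover $(U\cap U_a)$ \cite{Du,FMM}. In particular $\cO_X^{(k)}(U)\to\TW(\cO_X^{(k)})(U)$ is a quasi-isomorphism when $U$ is affine.

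Since $N^\vee$ is locally free of finite rank, and $\TW$ is local and additive, we have
\[
\mathcal S:=\widehat\bS_{\TW(\cO_X)}\big(\TW(N^\vee)\big)=\prod_{m\geq0}\TW(\bS^mN^\vee).
\]
Following \cite[Definition 5.3]{CCT}, an \emph{$L_\infty$-algebroid structure} on $N[-1]$ is a filtered $\kk$-linear derivation $\Theta$ of $\mathcal S$, of degree one, with $(d_\TW+\Theta)^2=0$. It is \emph{minimal} if it induces zero on $\gr^0$ and $\gr^1$. Its Chevalley-Eilenberg algebra is $(\mathcal S,d_\TW+\Theta)$.

\subsection{Averaging Euler vector fields}

\begin{proof}[Proof of Proposition \ref{prop:min}]
Choose the cover so that, near each $U_a$, the variety $Y$ has \'etale coordinates of which the first $r$, say $f_1,\dots,f_r$, generate $\cI$. The vector field $\xi_a=\sum_jf_j\,\partial/\partial f_j$ preserves the powers of $\cI$ and acts on $\cI^m/\cI^{m+1}=\bS^mN^\vee$ as multiplication by $m$. For $\sigma=(a_0,\dots,a_n)$ put
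\[
\xi_\sigma=t_0\xi_{a_0}+\dots+t_n\xi_{a_n}.
\]
This is a derivation of the graded algebra $\cO_X^{(k)}|_{U_\sigma}\otimes\Omega_{\Delta^n}$. Because $\sum t_j=1$, it too acts as $m$ on the $m$-th graded piece of the $\cI$-adic filtration.

Hence $\prod_{m=0}^k(\xi_\sigma-m)=0$. So the algebra is the direct sum of the eigenspaces of $\xi_\sigma$, and the $m$-th eigenspace projects isomorphically onto the $m$-th graded piece. Eigenvalues add under products. We thus get an isomorphism of graded algebras
\[
\Phi_\sigma:\cO_X^{(k)}|_{U_\sigma}\otimes\Omega_{\Delta^n}\longrightarrow\bigoplus_{m\leq k}\bS^mN^\vee|_{U_\sigma}\otimes\Omega_{\Delta^n}
\]
which induces the identity on associated graded algebras. The $\xi_\sigma$ are compatible with faces and with changing $k$, and therefore so are the $\Phi_\sigma$. They assemble to an isomorphism of graded algebras $\Phi:\varprojlim\TW(\cO_X^{(k)})\to\mathcal S$.

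Set $\Theta=\Phi\,d_\TW\,\Phi^{-1}-d_\TW$. This is a filtered derivation of degree one, and $(d_\TW+\Theta)^2=0$. It induces zero on all graded pieces, since $\gr\Phi=\id$. So $\Theta$ is a minimal $L_\infty$-algebroid structure whose Chevalley-Eilenberg algebra is isomorphic to $\varprojlim\TW(\cO_X^{(k)})$.

Finally, over an affine open the maps $\cO_X^{(k)}\to\TW(\cO_X^{(k)})$ are quasi-isomorphisms. Both towers have surjective transition maps there, the second one thanks to the $\Phi_\sigma$. The limit $\cO_X^{(\infty)}\to\varprojlim\TW(\cO_X^{(k)})$ is therefore a quasi-isomorphism of sheaves of dg-algebras.
\end{proof}

\end{document}
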